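\documentclass[twocolumn]{revtex4}
\usepackage{amsmath}
\def\eps{\epsilon}

\begin{document}

\title{Direct CP Violation in $B$ Decays beyond First Order in SU(3) Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flavor SU(3) relations between CP rate differences $\Delta$ in $b\to s$ and $b\to d$ transitions are normally violated at first order in $m_s-m_d$. We prove a relation in which this violation cancels and no amplitude is neglected.
1) On the symmetry line of the Dalitz plot,
$\Delta(K^+K^+K^-)-\Delta(\pi^+\pi^+\pi^-)=2[\Delta(K^+\pi^+\pi^-)-\Delta(\pi^+K^+K^-)]$
in $B^+$ decays, up to terms of second order in $m_s-m_d$.
2) A product form of this sum rule predicts one asymmetry from the other three with the same accuracy.
3) Both forms can be applied to a band of finite width without an amplitude model.
4) No other relation among the Dalitz densities of these decays is free of first-order breaking, and the second order cannot be removed.
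5) In contrast to the $B\to K\pi$ isospin sum rule, the new relation retains the interference of the dominant penguin amplitude with New Physics in $b\to s\bar ss$ and $b\to s\bar dd$.
\end{abstract}

\maketitle

\section{Symmetry relations among CP asymmetries}

Direct CP violation in $B$ decays was established in 2004 in $B^0\to K^+\pi^-$~\cite{first}. It has since been seen in several other charmless modes. In $B^+$ decays to three charged pions and kaons, LHCb finds large local asymmetries of both signs~\cite{LHCb}. Each such asymmetry depends on a strong phase which cannot be calculated reliably. Tests of the Cabibbo-Kobayashi-Maskawa (CKM) framework therefore use relations in which hadronic parameters cancel, and a test is only as good as the symmetry behind it.

\subsection{Known relations and their errors}

Define $\Delta(f)\equiv\Gamma(\bar B\to\bar f)-\Gamma(B\to f)$. Two kinds of relations were discussed in Ref.~\cite{source}. The first is the isospin sum rule~\cite{AS,G05}
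\begin{equation}\label{iso}
\Delta(K^+\pi^-)+\Delta(K^0\pi^+)\approx 2\Delta(K^+\pi^0)+2\Delta(K^0\pi^0).
\end{equation}
It is violated by the interference of tree and electroweak penguin amplitudes. Its sensitivity to New Physics is limited, because the interference of any $\Delta I=0,1$ amplitude with the dominant penguin amplitude cancels in it.

The second kind connects $b\to s$ with $b\to d$ transitions~\cite{DH,source},
\begin{equation}\label{su3}
\Delta(K^+\pi^-)=-\Delta(\pi^+\pi^-),\quad
\Delta(K^0\pi^0)=-\Delta(\pi^0\pi^0).
\end{equation}
Here one neglects exchange and penguin annihilation amplitudes, $E+PA$, and all SU(3) breaking. The first approximation is avoided for two decays $f$ and $f'$ which are related by the U-spin reflection $d\leftrightarrow s$. These obey~\cite{G00}
\begin{equation}\label{refl}
\Delta(f)=-\Delta(f').
\end{equation}
Corrections of first order in a parameter $\eps\propto m_s-m_d$ remain, and are expected to be 20--30\%. Recent sum rules for complete U-spin multiplets are also formulated in the symmetry limit~\cite{Geng}.

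\subsection{Attempts to cancel first-order breaking}

Grossman, Ligeti and Robinson classified the CP relations for decays to two pseudoscalars and to a pseudoscalar and a vector meson. They found none which survives first-order breaking~\cite{GLR}. Gronau~\cite{G13} noted that this breaking cancels in the difference $\Delta(f)-\Delta(f')$. He obtained a relation between two such differences in $B^0$ and $B_s$ decays, at the price of neglecting $E+PA$. Without this approximation he found no relation, either in two-body decays or in $B^+$ decays to three charged mesons.

{\em We will show that these three-body decays do obey such a relation, when they are compared on one line of the Dalitz plot.} One of the two U-spin amplitudes treated as independent in Ref.~\cite{G13} vanishes on this line by Bose symmetry. Table~\ref{tab:comp} compares the result with earlier relations.

\begin{table}[h]
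\caption{Leading Standard Model corrections to relations among CP rate differences.}
\label{tab:comp}
\begin{center}
\begin{tabular}{l l} \hline
Relation & Leading corrections\\ \hline
Eq.~(\ref{iso}) & tree $\times$ electroweak penguin\\
Eq.~(\ref{su3}) & $\eps$, $E+PA$\\
Eq.~(\ref{refl}) & $\eps$\\
Two-body relation of~\cite{G13} & $\eps^2$, $E+PA$\\
Eqs.~(\ref{SR}), (\ref{prod}) below & $\eps^2$\\ \hline
\end{tabular}
\end{center}
\end{table}

Several ingredients of the argument are known. The U-spin decomposition of the three-body amplitudes is that of Refs.~\cite{GR03,BGR,G13}. Gavrilova {\it et al.}~\cite{GGPS} observed that any symmetry-limit relation which is even under $m_d\leftrightarrow m_s$ is corrected only at second order, and applied this to charm decay rates. Closest to our result is the work of Xu, Li and He~\cite{XLH}. For momentum-independent amplitudes they found one linear relation among the first-order corrections to the four three-body amplitudes. They applied their analysis to total rates and did not derive a CP sum rule from that relation. Fully symmetrized amplitudes, related in the symmetry limit, were studied in Ref.~\cite{FS}. What we add is a sum rule among measurable densities for arbitrary momentum dependence, a proof of its uniqueness, and its response to New Physics.

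\section{A sum rule for three-body $B^+$ decays}

\subsection{Observables and statement}

Let $p_1,p_2$ be the momenta of the two positive mesons, in the order in which they are written, and let $p_3$ be that of the negative meson. With $s_{ij}=(p_i+p_j)^2$ we define
\begin{equation}
x=\tfrac12(s_{13}+s_{23}),\qquad y=\tfrac12(s_{13}-s_{23}).
\end{equation}
All particles are spinless, so the amplitudes depend only on $x$ and $y$. The four decays are always compared at the same numerical values of $x$ and $y$, inside all four physical regions. The argument $x$ will be suppressed.

We use the density of events in $x$ and $|y|$. Up to one phase space constant common to all modes, it is
\begin{equation}\label{dens}
\begin{aligned}
\rho&=|A(y)|^2&&(K^+K^+K^-,\ \pi^+\pi^+\pi^-),\\
\rho&=|A(y)|^2+|A(-y)|^2&&(K^+\pi^+\pi^-,\ \pi^+K^+K^-).
\end{aligned}
\end{equation}
The integral over $y\ge0$ gives the physical rate in both cases, with no further factor for identical particles. From here on $\Delta\equiv\bar\rho-\rho$ is the difference between the $B^-$ and $B^+$ densities, and the four modes are abbreviated $KKK$, $\pi\pi\pi$, $K\pi\pi$ and $\pi KK$. Define
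\begin{equation}
\begin{aligned}
D_s&\equiv\Delta(KKK)-2\Delta(K\pi\pi),\\
D_d&\equiv\Delta(\pi\pi\pi)-2\Delta(\pi KK).
\end{aligned}
\end{equation}
Our main result is that, for every $x$,
\begin{equation}\label{SR}
\Sigma\equiv D_s-D_d={\cal O}(\eps^2)\qquad{\rm at}\ y=0.
\end{equation}

We work to first order in the weak interaction of the Standard Model. The only other assumption is the one implicit in any expansion in SU(3) breaking: the amplitudes are smooth functions of $\eps$, at fixed $m_s+m_d$, and of the Dalitz variables in the region considered. The proof has two steps.

\subsection{Exchanging $d$ and $s$ to all orders}

CKM unitarity allows one to write the Hamiltonian for $\bar b\to\bar q$ transitions ($q=d,s$) as
\begin{equation}
H_q=\lambda^q_uH^u_q+\lambda^q_cH^c_q,\qquad \lambda^q_p\equiv V^*_{pb}V_{pq}.
\end{equation}
Each of the pairs $(H^u_d,H^u_s)$ and $(H^c_d,H^c_s)$ is a U-spin doublet~\cite{G00}. This includes all electroweak penguin operators, since $d$ and $s$ have equal charges. We write
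\begin{equation}\label{As}
\begin{aligned}
A(KKK)&=\lambda^s_uT_1(y,\eps)+\lambda^s_cP_1(y,\eps),\\
A(K\pi\pi)&=\lambda^s_uT_2(y,\eps)+\lambda^s_cP_2(y,\eps).
\end{aligned}
\end{equation}
Here $T_k$ and $P_k$ are the full matrix elements of $H^u_s$ and $H^c_s$, including annihilation, charm loops and rescattering.

Now rename $d\leftrightarrow s$ everywhere, including the two quark masses. This leaves the strong and electromagnetic Lagrangian and the $B^+$ state unchanged. It exchanges $H^p_s$ with $H^p_d$ and $K^\pm$ with $\pi^\pm$, and it reverses $\eps$. Therefore, to all orders in $\eps$,
\begin{equation}\label{Ad}
\begin{aligned}
A(\pi\pi\pi)&=\lambda^d_uT_1(y,-\eps)+\lambda^d_cP_1(y,-\eps),\\
A(\pi KK)&=\lambda^d_uT_2(y,-\eps)+\lambda^d_cP_2(y,-\eps).
\end{aligned}
\end{equation}
The dependence on the $K$--$\pi$ mass difference is contained in the dependence on $\eps$.

The $B^-$ amplitudes follow by conjugating the CKM factors, so that
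\begin{equation}
|\bar A|^2-|A|^2=4\,{\rm Im}(\lambda^q_u\lambda^{q*}_c)\,{\rm Im}(TP^*).
\end{equation}
The sum of $V^*_{ub}V_{uq}V_{cb}V^*_{cq}$ over $q=d,s,b$ vanishes and its $q=b$ term is real. Hence
\begin{equation}
J\equiv{\rm Im}(\lambda^s_u\lambda^{s*}_c)=-{\rm Im}(\lambda^d_u\lambda^{d*}_c).
\end{equation}
With $I_k\equiv{\rm Im}(T_kP_k^*)$, Eqs.~(\ref{dens}), (\ref{As}) and (\ref{Ad}) give
\begin{equation}\label{four}
\begin{aligned}
\Delta(KKK)&=4JI_1(y,\eps),\\
\Delta(\pi\pi\pi)&=-4JI_1(y,-\eps),\\
\Delta(K\pi\pi)&=4J[I_2(y,\eps)+I_2(-y,\eps)],\\
\Delta(\pi KK)&=-4J[I_2(y,-\eps)+I_2(-y,-\eps)].
\end{aligned}
\end{equation}
Introducing
\begin{equation}
g(y,\eps)\equiv I_1(y,\eps)-2I_2(y,\eps)-2I_2(-y,\eps),
\end{equation}
one has $D_s=4Jg(y,\eps)$ and $D_d=-4Jg(y,-\eps)$. Thus
\begin{equation}\label{even}
\Sigma=4J\,[g(y,\eps)+g(y,-\eps)]
\end{equation}
is an {\em exactly even function of $\eps$} at every point of the Dalitz plot.

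\subsection{Bose symmetry on the line}

It remains to find where $\Sigma$ vanishes for $\eps=0$. Denote the flavor content of the three mesons by $u\bar q_i$, $u\bar q_j$ and $q_k\bar u$, with $i,j,k\in\{d,s\}$. The $B^+$ is a U-spin singlet, and the product of four doublets contains two singlets. Bose symmetry requires invariance under $i\leftrightarrow j$ together with $y\to-y$. The most general matrix element of $H^u_q$ is then
\begin{equation}\label{tensor}
f(y)\,\delta_{qi}\delta_{jk}+f(-y)\,\delta_{qj}\delta_{ik},
\end{equation}
and that of $H^c_q$ has the same form. For $q=s$, the state $K^+\pi^+\pi^-$ has $(i,j,k)=(s,d,d)$ and the state $K^+K^+K^-$ has $(s,s,s)$. Consequently
\begin{equation}\label{tri}
T_1(y,0)=T_2(y,0)+T_2(-y,0),
\end{equation}
and likewise for $P$.

Write $T_2(y,0)=T_++T_-$ and $P_2(y,0)=P_++P_-$, where the subscripts denote parts even and odd in $y$. Then
\begin{equation}
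\begin{aligned}
I_1(y,0)&=4\,{\rm Im}(T_+P_+^*),\\
I_2(y,0)+I_2(-y,0)&=2\,{\rm Im}(T_+P_+^*+T_-P_-^*),
\end{aligned}
\end{equation}
so that
\begin{equation}\label{off}
\Sigma\,|_{\eps=0}=-32J\,{\rm Im}(T_-P_-^*).
\end{equation}
The odd amplitudes vanish at $y=0$. On this line $\Sigma$ is therefore an even function of $\eps$ which vanishes at $\eps=0$,
\begin{equation}\label{second}
\Sigma=4J\eps^2\,\partial^2_\eps(I_1-4I_2)|_{\eps=0}+{\cal O}(\eps^4).
\end{equation}
This proves (\ref{SR}). Total rates contain the integral of (\ref{off}) and need not obey the sum rule, in agreement with Ref.~\cite{G13}.

On the line, $D_s$ and $D_d$ are separately of first order in $\eps$. The sum rule says that the U-spin breaking measured by $D_d$ in $b\to d$ decays {\em predicts} the breaking $D_s$ in $b\to s$ decays. The sum $D_s+D_d=8J\eps\,\partial_\eps g+{\cal O}(\eps^3)$ measures the first-order term, so the data themselves show how large the expansion parameter is.

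\subsection{A product form}

At $y=0$, Eqs.~(\ref{four}) give
\begin{equation}
R\equiv\frac{\Delta(KKK)\,\Delta(\pi\pi\pi)}{4\,\Delta(K\pi\pi)\,\Delta(\pi KK)}
=\frac{I_1(\eps)I_1(-\eps)}{16\,I_2(\eps)I_2(-\eps)}.
\end{equation}
This is even in $\eps$, and $I_1=4I_2$ at $\eps=0$. Wherever $I_2$ does not vanish in the symmetry limit,
\begin{equation}\label{prod}
R=1+{\cal O}(\eps^2).
\end{equation}
In terms of local asymmetries $A_{CP}$ and CP-averaged densities $\langle\rho\rangle$, this is a {\em prediction for the asymmetry in $B^+\to\pi^+K^+K^-$},
\begin{multline}
A_{CP}(\pi KK)=\frac{A_{CP}(KKK)A_{CP}(\pi\pi\pi)}{A_{CP}(K\pi\pi)}\\
\times\frac{\langle\rho(KKK)\rangle\langle\rho(\pi\pi\pi)\rangle}
{4\langle\rho(K\pi\pi)\rangle\langle\rho(\pi KK)\rangle}\,[1+{\cal O}(\eps^2)].
\end{multline}
The overall normalization cancels, and the numerator and denominator of $R$ contain the same six mesons.

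The product form also removes a familiar class of corrections to all orders. Label each mode by the flavor $a$ of the antiquark from the weak transition and the flavor $b$ of the additional quark pair. The modes $KKK$, $K\pi\pi$, $\pi KK$ and $\pi\pi\pi$ have $(a,b)=(s,s)$, $(s,d)$, $(d,s)$ and $(d,d)$. Suppose, as an example, that SU(3) breaking multiplies each of $T$ and $P$ by one complex factor depending on $a$ and another depending on $b$. Decay constants and a suppression of $s\bar s$ pair creation are usually modeled in this way. Apart from the Bose factors, one then has ${\rm Im}(TP^*)=r_ar'_b\sin(\theta_a+\theta'_b)$. The identity
$\sin(\phi+\alpha+\beta)\sin\phi-\sin(\phi+\alpha)\sin(\phi+\beta)=-\sin\alpha\sin\beta$
gives
\begin{equation}
R-1=-\frac{\sin(\theta_s-\theta_d)\,\sin(\theta'_s-\theta'_d)}
{\sin(\theta_s+\theta'_d)\,\sin(\theta_d+\theta'_s)}.
\end{equation}
In this example breaking of any size in the magnitudes drops out. A correction arises only if both flavors shift the relative strong phase.

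\section{Leaving the symmetry line}

\subsection{A band of finite width}

A measurement uses events with $0\le|y|\le w$. Each of the four densities (\ref{dens}) is even in $y$. An average over the band therefore differs from the value on the line by ${\cal O}(w^2)$, and there is no term of order $\eps w$. The $w^2$ term is removed by giving each event the weight
\begin{equation}
W(y)=\frac{3\,(3w^2-5y^2)}{4w^3}.
\end{equation}
Since $\int_0^wW\,dy=1$ and $\int_0^wy^2W\,dy=0$, one finds
\begin{equation}\label{band}
\int_0^wW\,\Sigma\,dy={\cal O}(\eps^2)+{\cal O}(w^4).
\end{equation}
Here $w$ is measured in units of the scale on which the amplitudes vary. For a uniform density $w\int_0^wW^2dy=9/4$, so the weighting increases the statistical error by a factor $3/2$.

The four $\Delta$'s may also be integrated over $x$ with any common weight. The integrated $I_k$ still obey $I_1=4I_2$ in the symmetry limit, so both (\ref{SR}) and (\ref{prod}) continue to hold. Only event counting is required.

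The window should avoid narrow light resonances, where a shift in mass is not a small perturbation, and the weak decays $B^+\to\bar D^0K^+,\bar D^0\pi^+$. One possible choice is $6<x<10$~GeV$^2$ with $w=1$~GeV$^2$. There $5<s_{13},s_{23}<11$~GeV$^2$, and all three mesons have energies above 1~GeV in the $B$ rest frame.

\subsection{The whole Dalitz plot}

An amplitude analysis supplies the relative phase of $A(y)$ and $A(-y)$. For $K\pi\pi$ and $\pi KK$ one can then measure
\begin{equation}
\Delta_+\equiv|\bar A(y)+\bar A(-y)|^2-|A(y)+A(-y)|^2.
\end{equation}
Let $I_+(y,\eps)$ be ${\rm Im}(TP^*)$ evaluated for the sums $T=T_2(y,\eps)+T_2(-y,\eps)$ and $P=P_2(y,\eps)+P_2(-y,\eps)$. As before, $\Delta_+(K\pi\pi)=4JI_+(y,\eps)$ and $\Delta_+(\pi KK)=-4JI_+(y,-\eps)$. Eq.~(\ref{tri}) gives $I_+(y,0)=I_1(y,0)$. Hence
\begin{multline}\label{whole}
\Delta(KKK)-\Delta(\pi\pi\pi)\\
=\Delta_+(K\pi\pi)-\Delta_+(\pi KK)+{\cal O}(\eps^2)
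\end{multline}
for all $y$ at which the expansion in $\eps$ applies. No phase between different modes, or between $B^+$ and $B^-$, is needed. At $y=0$ this reduces to (\ref{SR}).

\subsection{Uniqueness of the sum rule}

Could some other combination of densities, perhaps a nonlinear one involving CP-averaged rates, do as well without phase information? We now show that it cannot.

Consider all the $B^+$ and $B^-$ densities at $(x,y)$ and $(x,-y)$, this time without adding the two points. Let $F$ be a smooth function of them, which may also depend on CKM parameters. Suppose that $F={\cal O}(\eps^2)$ for all amplitudes allowed by the symmetry. We will prove that, for generic symmetry-limit amplitudes, {\em the gradient $dF$ vanishes if $y\ne0$ and is proportional to $d\Sigma$ if $y=0$}. A function with $dF=0$, such as the square of a first-order relation, has no linear response to any amplitude and provides no improved test.

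Let $\sigma={\rm diag}(-1,1)$ in the $(d,s)$ basis. Insertions of the mass difference allow the following additions to (\ref{tensor}), with arbitrary functions $f_n(y)$:
\begin{multline}\label{spur}
\eps f_1\sigma_{qi}\delta_{jk}+\eps f_2\delta_{qi}\sigma_{jk}
+\eps^2f_3\sigma_{qi}\sigma_{jk}\\
+(i\leftrightarrow j,\ y\to-y).
\end{multline}
The first-order term is $f_1-f_2$ in $T_2$, and twice the even part of $f_1+f_2$ in $T_1$. These are independent, and the same holds for $P$. Let $z_n=(T,P)$ denote the amplitudes for $KKK$ ($n=1$), for $K\pi\pi$ at $y$ ($n=2$), and for $K\pi\pi$ at $-y$ ($n=3$, omitted if $y=0$). We have shown that the first-order shifts of the $z_n$ are unconstrained.

Each $z_n$ describes one decay and its U-spin partner, with CP-averaged densities $\Gamma^s_n,\Gamma^d_n$ and CP differences $\Delta^s_n,\Delta^d_n$. In the symmetry limit, writing $TP^*=r+iI$,
\begin{equation}
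\Gamma^q=|\lambda^q_u|^2|T|^2+|\lambda^q_c|^2|P|^2+2r\,{\rm Re}(\lambda^q_u\lambda^{q*}_c),
\end{equation}
and $\Delta^s=-\Delta^d=4JI$. The variables $|T|^2,|P|^2,r,I$ obey the single constraint $|T|^2|P|^2=r^2+I^2$. Therefore $\Gamma^s$, $\Gamma^d$ and $I$ can be varied independently whenever
\begin{equation}
\begin{vmatrix}
|\lambda^s_u|^2&|\lambda^s_c|^2&2\,{\rm Re}(\lambda^s_u\lambda^{s*}_c)\\
|\lambda^d_u|^2&|\lambda^d_c|^2&2\,{\rm Re}(\lambda^d_u\lambda^{d*}_c)\\
|P|^2&|T|^2&-2r
\end{vmatrix}\ne0.
\end{equation}
The first two rows are not proportional, because $|\lambda_u/\lambda_c|$ differs for $q=s$ and $q=d$. The determinant is thus a nonzero linear form in $|P|^2,|T|^2,r$, and is nonzero for generic amplitudes.

By (\ref{As}) and (\ref{Ad}), a first-order shift of $z_n$ changes $(\Gamma^s_n,\Gamma^d_n,\Delta^s_n,\Delta^d_n)$ by
\begin{equation}
(\delta\Gamma^s,\ -\delta\Gamma^d,\ 4J\delta I,\ 4J\delta I).
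\end{equation}
These shifts span all directions in which $\Delta^s_n-\Delta^d_n$ is fixed. Since $dF$ vanishes along them,
\begin{equation}
dF=\sum_nc_n\,d(\Delta^s_n-\Delta^d_n)
\end{equation}
for some real numbers $c_n$.

The function $F$ also vanishes identically in the symmetry limit. There $\sum_nc_n\,dI(z_n)=0$, where $I(z)$ is a nondegenerate real quadratic form. For $y\ne0$, the vectors $z_2$ and $z_3$ are arbitrary and $z_1=z_2+z_3$. Varying $z_2$ and $z_3$ separately gives
\begin{equation}
c_1(z_2+z_3)+c_2z_2=0=c_1(z_2+z_3)+c_3z_3.
\end{equation}
For linearly independent $z_2$ and $z_3$, all $c_n$ vanish. For $y=0$ one has $z_1=2z_2$, and the only condition is $c_2=-4c_1$. With the factor two in (\ref{dens}), this is $dF=c_1d\Sigma$, as claimed. The symmetry does not relate different values of $(x,|y|)$, so the argument extends to any finite set of points.

Finally, keep only the term $f_3$ in (\ref{spur}). On the line it shifts $T_1$ by $2\eps^2f_3$ and $T_2$ by $-\eps^2f_3$. This gives $\Sigma=64J\eps^2\,{\rm Im}(f_3P_2^*)$, which is nonzero in general. Any $F$ with $c_1\ne0$ inherits this term. Second order is therefore the best accuracy that U-spin can provide for these observables.

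\section{New Physics in $b\to s\bar qq$}

Consider a new $b\to s$ operator with weak phase $\phi$. On the line it adds $e^{i\phi}N_1$ to $A(KKK)$ and $e^{i\phi}N_2$ to $A(K\pi\pi)$. For $\eps=0$, denote the Standard Model amplitude by $A_0=A(KKK)=2A(K\pi\pi)$, and define $N\equiv N_1-2N_2$. Then
\begin{multline}
\rho(KKK)-2\rho(K\pi\pi)\\
=2\,{\rm Re}(A_0^*e^{i\phi}N)+|N_1|^2-4|N_2|^2.
\end{multline}
The last two terms are the same for $B^+$ and $B^-$, and $D_d$ is unaffected. Restoring the corrections in $\eps$, we find
\begin{equation}\label{NP}
\Sigma=2\,{\rm Re}\left[(\bar A_0^*e^{-i\phi}-A_0^*e^{i\phi})N\right]
+{\cal O}(\eps^2,\eps N_{1,2}).
\end{equation}
When the penguin amplitude dominates, one may choose phases such that $\bar A_0\simeq A_0$. The New Physics term is then
\begin{equation}\label{NP2}
\frac{\Sigma}{\bar\rho(KKK)+\rho(KKK)}\simeq2\left|\frac{N}{A_0}\right|\sin\phi\,\sin\delta_N,
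\end{equation}
where $\delta_N={\rm arg}(N/A_0)$ is a strong phase.

The amplitude $N$ selects a definite class of operators. A U-spin doublet obeys (\ref{tensor}) and has $N=0$. A $\Delta U=3/2$ operator gives an amplitude which is traceless in $j,k$. This implies $N_2=-N_1$ and $N=3N_1$. An operator of the form
\begin{equation}
(\bar bs)(g_u\bar uu+g_d\bar dd+g_s\bar ss)
\end{equation}
has a $\Delta U=3/2$ part proportional to $g_s-g_d$. The sum rule has the following consequences:
\begin{itemize}
\item New Physics in $b\to s\bar ss$ has $\Delta I=0$ and does not enter (\ref{iso}) at all. It enters (\ref{NP}) through its interference with the dominant penguin amplitude. The same interference occurs for the isovector current $\bar uu-\bar dd$, which in (\ref{iso}) interferes only with small amplitudes.
\item Subtracting $D_d$ from $D_s$ leaves this signal intact and lowers the Standard Model background by one power of $\eps$. For illustration, take $\eps=0.2$--$0.3$ and a local asymmetry of 10\%. The background in (\ref{NP2}) then falls from 0.02--0.03 to 0.004--0.009. These numbers are power counting, not bounds.
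\item New doublet operators enter only at order $\eps N_{1,2}$. They are better sought with (\ref{refl}), which the sum rule complements.
\end{itemize}

\section{Conclusion}

The SU(3) relations $\Delta(K\pi)=-\Delta(\pi\pi)$ neglect annihilation amplitudes and are broken at first order in $m_s-m_d$. The sum rule (\ref{SR}) and its product form (\ref{prod}) connect $b\to s$ and $b\to d$ asymmetries without either approximation. They involve only charged particles, require no flavor tagging, and hold for arbitrary tree, penguin and rescattering amplitudes. Among relations between Dalitz densities of these four decays, the sum rule is the only one with this accuracy. It provides a null test for $\Delta U=3/2$ operators, including $b\to s\bar ss$ operators to which the isospin sum rule is blind.

The gain in accuracy applies to three-body decays, and the two-body relations themselves are unchanged. We have not calculated the coefficient of $\eps^2$ in (\ref{second}), nor have we tested the sum rule against data. The central region of the Dalitz plot is sparsely populated, and a precise test will probably need the upgraded LHCb data samples. Efficiency-corrected $B^\pm$ yields for the four modes in one common band around $s_{13}=s_{23}$ would suffice to carry it out.

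\end{document}
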